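\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\LA}{\mathcal L_{\A^1}}
\newcommand{\Lz}{\mathcal L_{\mathrm{zar}}}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\E}{\mathrm E}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\calO}{\mathcal O}
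\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calW}{\mathcal W}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\hgt}{ht}

\title{Framed motives over the integers and above the dimension of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42}
\keywords{framed correspondences, motivic infinite loop spaces, base schemes, motivic sphere spectrum}

\begin{document}

\begin{abstract}
We prove that the Garkusha--Panin formula for motivic $\infty$-loop spaces holds without any correction over the integers, and over every excellent Dedekind scheme, for smooth projective schemes and their $\Gm$-suspensions. This settles Druzhinin's conjecture on the motivic sphere for Dedekind and for unramified regular base schemes. Over an arbitrary noetherian base of dimension $d$, the same formula holds for every smooth quasi-projective scheme after $d$ suspensions by $T=\A^1/(\A^1-0)$.
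\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The category $\SH(S)$ is obtained from smooth schemes by two localisations and a stabilisation, and its definition gives no usable description of morphisms. Voevodsky introduced framed correspondences to supply one. For $Y\in\Sm_S$, an integer $j\geq0$ and an $S$-scheme $X$, let
\[
\E^j(Y)(X)=\mathrm{map}_{\SH(X)}\bigl(\mathbb S_X,\ \Sigma^\infty_T(Y_X)_+\wedge T^j\bigr)
\]
be the mapping spectrum, and let $\M^j(Y)(X)$ be the connective spectrum with $\infty$-loop space
\[
\Fr(X\times\Delta^\bullet,\ Y\wedge T^j)^\gp .
\]
The presheaf $\M^j(Y)$ is the framed motive of $Y\wedge T^j$. Voevodsky's lemma gives a comparison map
\begin{equation}\label{eq:comp}
\M^j(Y)(X)\longrightarrow\E^j(Y)(X).
\end{equation}
Garkusha and Panin \cite{GP} proved that over an infinite perfect field this map is a local equivalence. For other fields see \cite{EHKSY,Dshi}.

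Over a base scheme this fails in general. The left side is always connective, whereas motivic localisation need not preserve connectivity \cite{Ay}. The replacement found by Druzhinin \cite{D} and by Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO1,DKO2} is
\begin{equation}\label{eq:tf}
\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y_+\simeq
\mathcal L_{\mathrm{nis}}\varinjlim_l\Omega^l_{\Gm}\bigl(\mathcal L_{\A^1,\mathrm{tf}}\Fr(-,Y\wedge\Gm^{\wedge l})\bigr)^\gp .
\end{equation}
It still contains a motivic localisation, for the trivial fibre topology, and a stabilisation.

\subsection{The problem}
Two questions are raised in \cite{D}. The first asks for a form of the Garkusha--Panin theorem over a base that is explicit enough to present the lowest homotopy groups by generators and relations. The second is \cite[Conjecture 1.1]{D}, repeated as \cite[Conjecture 1.23]{DKO1}: for the sphere spectrum over a regular base, the original formula needs no correction at all. We answer the first question for quasi-projective $Y$ over every noetherian base of finite dimension. We prove the conjecture over Dedekind schemes and unramified regular schemes.

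\subsection{The result over an arbitrary base}
An \emph{essentially smooth local} $S$-scheme will mean the spectrum of a local ring of a smooth $S$-scheme, or of its henselisation.

\begin{theorem}\label{th:A}
Let $S$ be a noetherian scheme of Krull dimension $d<\infty$, and let $Y$ be smooth and quasi-projective over $S$. Let $U$ be an essentially smooth local $S$-scheme and let $l\geq0$. For every $j\geq d$, the map \eqref{eq:comp} is an equivalence on $X=U\times\Gm^l$.
\end{theorem}

For a field this is the theorem of Garkusha and Panin. In general, $d$ suspensions by $T$ replace both the trivial fibre localisation and the colimit in \eqref{eq:tf}.

\subsection{The result over the integers}
For a regular base and a scheme of good reduction we gain one step. In dimension one this is the last step.

\begin{theorem}\label{th:B}
Let $S$ be an excellent regular scheme of Krull dimension $1\leq d<\infty$, and let $Y=\overline Y\times\Gm^k$ with $\overline Y$ smooth and projective over $S$. Then the conclusion of Theorem \ref{th:A} holds for every $j\geq d-1$. In particular, over $\Spec\Z$ or any excellent Dedekind scheme,
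\[
\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y_+\simeq\Lz\Fr(-\times\Delta^\bullet,Y)^\gp .
\]
\end{theorem}

\begin{corollary}\label{cor:sphere}
Let $S$ be a regular scheme. Assume that each local ring of $S$ contains a field or is geometrically regular over a discrete valuation ring of mixed characteristic. Then for every essentially smooth local $S$-scheme $U$ and every $k\geq0$:
\begin{enumerate}
\item $\M^0(\Gm^{\wedge k})(U)\simeq\mathrm{map}_{\SH(U)}(\mathbb S_U,\Gm^{\wedge k})$;
\item $\pi_{a,b}(\mathbb S)(U)=0$ for all integers $a<b$;
\item $\pi_{-k,-k}(\mathbb S)(U)\cong\coker\bigl(\ZF(\A^1\times U,\Gm^{\wedge k})\xrightarrow{i_0^*-i_1^*}\ZF(U,\Gm^{\wedge k})\bigr)$.
\end{enumerate}
\end{corollary}

These are the assertions of \cite[Conjecture 1.1]{D} about $\SH(S)$. They hold on Zariski stalks as well as on Nisnevich stalks.

\subsection{$\infty$-loop spaces and stalks}

\begin{corollary}\label{cor:loops}
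Let $S$ and $Y$ be as in Theorem \ref{th:A}.
\begin{enumerate}
\item The presheaves $\Lz\Fr(-\times\Delta^\bullet,Y\wedge T^j)$, $j>d$, are $\A^1$-invariant Nisnevich sheaves and form an $\Omega_{\PP^1}$-spectrum. Moreover,
\[
\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y_+\simeq\Omega^d_{\PP^1}\Lz\Fr(-\times\Delta^\bullet,Y\wedge T^d)^\gp .
\]
\item For $U$ essentially smooth local, $a\in\Z$ and $b\geq-d$, put $V=U_+\wedge\Gm^{\wedge(b+d)}$. Then $\pi_{a+b,b}(Y)(U)\cong\pi_{a+d}\M^d(Y)(V)$. This group vanishes for $a<-d$, and for $a=-d$ it is
\[
\coker\bigl(\ZF(\A^1_+\wedge V,Y\wedge T^d)\xrightarrow{i_0^*-i_1^*}\ZF(V,Y\wedge T^d)\bigr).
\]
\end{enumerate}
\end{corollary}

\subsection{The hypotheses}
Nothing is assumed about residue fields, and no prime is inverted. For $d=1$ the bound of Theorem \ref{th:A} is optimal, so Theorem \ref{th:B} needs a condition on $Y$; see Section \ref{sec:counter}. Corollary \ref{cor:sphere} covers all Dedekind schemes, all schemes smooth over them, and all unramified regular schemes. We do not prove the conjecture for the remaining ramified regular schemes of dimension $d\geq2$. When these are excellent, we obtain the formula after $d-1$ suspensions.

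\subsection{The method and earlier work}
Call a correspondence $X\to Y\wedge T^{i+1}$ a \emph{boundary} if it is the fibre at $0$ of a correspondence on $X\times\A^1$ whose support is finite over $X$. The new steps are the following.
\begin{itemize}
\item The ways to write a given correspondence as a boundary form an acyclic space, modulo components that miss the fibre at $0$ (Section \ref{sec:cone}). The cone theorem of \cite{GNP} is proved over a field, and that of \cite{D} is a motivic equivalence. Ours gives an equivalence on sections of the Suslin construction.
\item Boundaries satisfy an analogue of the affine Horrocks theorem (Section \ref{sec:poly}). In the required ranges it follows that every correspondence over a polynomial ring is a boundary.
\end{itemize}
We do not use strict homotopy invariance, even over fields.

The other ingredients adapt known arguments. First order correspondences appear in \cite{Dgeom}, and closely related models in \cite{EHKSY}. Additivity and linearisation are due to \cite{GP,GNP}. The addition of auxiliary zeros in Proposition \ref{prop:transport} is in the spirit of Segal \cite{Seg}. Injectivity theorems go back to Voevodsky; framed versions are in \cite{GPhi,DKO1,DKO2}. Our cancellation argument is that of \cite{V,AGP}. Section \ref{sec:exc} combines the strategy of Asok, Hoyois and Wendt \cite{AHW1,AHW2} with the patching of Quillen and Suslin \cite{Q,Su}. It uses a variant of the quadrics of \cite{ADF} and the automorphisms of \cite{KZ}.

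By different methods, R\"ondigs \cite{R} has computed the zeroth Milnor--Witt stem of $\Z$ and shown that the negative ones vanish, with similar results for $\Z_{(p)}$. His results concern homotopy groups over these rings rather than homotopy sheaves.

\section{Notation}

Until Section \ref{sec:main} the base $S$ is affine and noetherian of dimension at most $d$. Presheaves are defined on noetherian affine $S$-schemes $X=\Spec B$, and we write $B$ or $X$ interchangeably.

\medskip
\begin{tabular}{l|l}
$\LA\mathcal F$ & the presheaf $X\mapsto\mathcal F(X\times\Delta^\bullet)$;\\
$\Lz$ & the Zariski localisation;\\
$Y\otimes K$ & the disjoint union of copies of $Y$ indexed by $K-*$, for a finite pointed set $K$;\\
$B\langle t\rangle$ & the localisation of $B[t]$ at the monic polynomials;\\
$E_n(B)$ & the group generated by elementary matrices.
\end{tabular}
\medskip

An \emph{$\A^1$-equivalence} is a map that becomes a sectionwise equivalence after applying $\LA$. We prove that maps are $\A^1$-equivalences by checking that their fibres are convex; see Appendix \ref{app}. The unit ideal has infinite height. We use two facts from \cite[III.3, IV.1]{Lam} about a noetherian ring $A$ of finite dimension.
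\begin{itemize}
\item[(S1)] An ideal of $A[t_1,\dots,t_m]$ of height $>\dim A$ contains a polynomial whose lexicographically leading coefficient is $1$. After a change of variables this polynomial is monic in $t_m$.
\item[(S2)] $\dim A\langle t\rangle=\dim A$.
\end{itemize}

\section{First order framed correspondences}\label{sec:fr}

An element of $\Fr_n(X,Y\wedge T^j)$ consists of a closed subset $Z\subset\A^n_X$ finite over $X$, of $j+n$ functions on the henselisation along $Z$ whose zero set is $Z$, and of a map from this henselisation to $Y$. By Voevodsky's lemma \cite{GP}, \cite[Appendix A]{EHKSY}, these are the maps of pointed Nisnevich sheaves $X_+\wedge(\PP^1)^{\wedge n}\to Y_+\wedge T^{j+n}$. Put $\Fr=\varinjlim\Fr_n$. The spectrum $\M^j(Y)(X)$ is that of the $\Gamma$-space $K\mapsto\LA\Fr(X,(Y\otimes K)\wedge T^j)$. Voevodsky's lemma is natural in $K$, which defines \eqref{eq:comp}.

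\begin{definition}
Let $z=(z_1,\dots,z_n)$. A \emph{cycle} $Z=(I,\varphi,g)\in F^j_n(X,Y)$ of level $n$ consists of
\begin{itemize}
\item[(i)] an ideal $I=I_Z\subset B[z]$ such that the \emph{support} $|Z|=\Spec B[z]/I$ is finite over $X$;
\item[(ii)] generators $\varphi_1,\dots,\varphi_{j+n}$ of $I/I^2$, called the \emph{equations};
\item[(iii)] an $S$-morphism $g\colon Z^{(2)}=\Spec B[z]/I^2\to Y$.
\end{itemize}
The equation $\varphi_{j+a}$ is \emph{matched} with the variable $z_a$. The \emph{stabilisation} appends a variable $z_{n+1}$ and the equation $z_{n+1}$. Put $F^j=\varinjlim_nF^j_n$, and let $\Z F^j(X,Y)$ be the free abelian group on the cycles with connected support.
\end{definition}

Cycles with disjoint supports have a disjoint union. For $a\in F^0_m(X',X)$ and $c\in F^j_n(X,Y)$, the composite $c\circ a\in F^j_{m+n}(X',Y)$ is obtained by pulling $c$ back to $a^{(2)}$ and listing the variables and matched equations of $a$ before those of $c$. Composition on the other side is defined in the same way.

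Let $H\in F^i_n(X,Y)$ and $f\colon H^{(2)}\to\PP^1$. We write $\langle H,f\rangle\in F^{i+1}_n(X,Y)$ for the cycle with support $|H|\cap f^{-1}(0)$ obtained by inserting $f$ as the equation number $i+1$.

\begin{lemma}\label{lm:models}
\emph{(a)} For $Y$ smooth and affine, $\Fr_n(-,Y\wedge T^j)\to F^j_n(-,Y)$ is an $\A^1$-equivalence.

\emph{(b)} If $Y'\to Y$ is a torsor under a vector bundle, then $\Fr_n(-,Y'\wedge T^j)\to\Fr_n(-,Y\wedge T^j)$ is an $\A^1$-equivalence.
\end{lemma}

\begin{proof}
(a) A fibre consists of the lifts of $\varphi$ and $g$ to the henselisation. The lifts of $\varphi$ form a convex presheaf. Embed $Y$ in $\A^N$ and choose an \'etale neighbourhood that retracts onto $Y$. Then the lifts of $g$ to $Y$ form a retract of the convex presheaf of its lifts to $\A^N$.

(b) A fibre consists of the sections of a torsor under a vector bundle on an affine scheme.
\end{proof}

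\begin{lemma}\label{lm:add}
\emph{(a)} The inclusion of the pairs of cycles with disjoint supports into all pairs is an $\A^1$-equivalence. This remains true if the first cycle is confined to a subpresheaf, and the second to a subpresheaf invariant under translations of $z$.

\emph{(b)} The spectrum of $K\mapsto\LA F^j(X,Y\otimes K)$ has homology $H_*(\LA\Z F^j(X,Y))$.

\emph{(c)} A simultaneous permutation of the variables and the matched equations becomes $\A^1$-homotopic to the identity after one stabilisation.
\end{lemma}

\begin{proof}
(a) On pairs of level $n$, translate the second cycle by $t$ in the direction $z_{n+1}$. This homotopy preserves disjoint pairs, and at $t=1$ every pair is disjoint.

(b) An element of $F^j(X,Y\otimes K)$ is a cycle whose components are labelled by $K-*$. Filter by the number $q$ of components. The layers are wedges of copies of $K^{\wedge q}$. For $K=S^n$ those with $q\geq2$ are $(2n-1)$-connected. So the spectrum of this $\Gamma$-set is a wedge of spheres with $H_0=\Z F^j(X,Y)$. Now realise over $\Delta^\bullet$.

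(c) Let $GL_{n+1}(\Z)$ act on supports and on matched equations. The matrix $\mathrm{diag}(1,\dots,1,-1)$ fixes stabilised cycles. So a permutation acts as an element of $E_{n+1}(\Z)$.
\end{proof}

By (a) the $\Gamma$-spaces above are special. By (c) the \emph{left stabilisation}, which inserts the new variable first, is the identity on the homology groups in (b).

\begin{definition}
A smooth affine $S$-scheme $Y$ of constant relative dimension $r$ is \emph{$i$-adapted} if its tangent bundle is trivial and it has a finite morphism to $\A^{r+i}_S$. A \emph{model} of $Y$ is a composite $Y'\to Y$ of torsors under vector bundles.
\end{definition}

An $i$-adapted scheme is $(i+1)$-adapted. Its products with $\A^1$ and $\Gm$ are $i$-adapted.

\begin{lemma}\label{lm:adapted}
\emph{(a)} Every smooth quasi-projective $Y$ has a $d$-adapted model.

\emph{(b)} If $S$ is local, every smooth projective $\overline Y$ has a $0$-adapted model.
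\end{lemma}

\begin{proof}
We may treat the connected components separately and then multiply them by affine spaces.

(a) Jouanolou's construction gives an affine model. The total space $Y'$ of its normal bundle in an affine space has trivial tangent bundle. The ideal of an embedding $Y'\subset\A^N$ has height at least $N-r$. As long as $N-r>d$, (S1) gives a finite projection to $\A^{N-1}$, and the ideal of the image has height at least $N-1-r$. Repeat.

(b) For $\overline Y\subset\PP^M$, Jouanolou's model is the complement of the incidence divisor $D$ in $\overline Y_1=\overline Y\times\check\PP^M$. This divisor is a hyperplane section of the Segre embedding. Let $\mathcal N$ be the normal bundle of that embedding. Then $Y'$ is the complement in $\PP(\mathcal N\oplus\calO)$ of the relative Cartier divisor $D'=\PP(\mathcal N)+mD$, which is ample for $m\gg0$. The closed fibre of $D'$ has dimension $r-1$. So some power of $\calO(D')$ has $r$ sections without common zeros on $D'$. Together with the canonical section they define a finite map to $\PP^r$ under which $Y'$ is the preimage of $\A^r$.
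\end{proof}

Let $Y$ be $i$-adapted. For $n\gg0$ fix an embedding $Y\subset\A^{r+i}\times\A^n$, with coordinates $(y,y')$, such that $y$ is finite on $Y$ and the conormal bundle is trivialised. We increase $n$ by appending zeros. Identify the first infinitesimal neighbourhood of $Y$ with that of $Y\times0\subset Y\times\A^{i+n}$. Then $g$ together with $i+n$ elements of $I/I^2$ is the same as a map
\[
\bar\xi\colon\Spec B[z]/I^2\to\A^{r+i+n}\quad\text{with}\quad\bar\xi^*I_Y\subset I/I^2 .
\]
Since $y'$ is integral over $\calO(S)[y]$, there is $N_Y\geq1$ such that $|y'|\leq\max(1,|y|)^{N_Y}$ for every valuation at a point of $Y$ that is bounded by $1$ on $\calO(S)$. A polynomial map $\xi=(\xi^y,\xi')\colon\A^n_X\to\A^{r+i}\times\A^n$ has \emph{type $q$} if
\[
\deg\xi^y\leq q,\qquad\deg\bigl(\xi'_a-z_a^{N_Yq+1}\bigr)\leq N_Yq\quad(1\leq a\leq n).
\]

\begin{lemma}\label{lm:type}
If $\xi$ has type $q$, then $\xi^{-1}(Y)$ is finite over $X$, so that $\xi$ defines a cycle $H_\xi\in F^i_n(X,Y)$. If $B[z]/\mathfrak a$ is finite over $B$ and $q\gg0$, every map $\Spec B[z]/\mathfrak a\to\A^{r+i+n}$ lifts to a map of type $q$.
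\end{lemma}

\begin{proof}
Take a valuation at a point of $\xi^{-1}(Y)$, bounded by $1$ on $B$. If $|z|>1$, then $|\xi'|=|z|^{N_Yq+1}>\max(1,|\xi^y|)^{N_Y}$, which is impossible. Hence $z$ is integral over $B$. For the second claim, polynomials of bounded degree surject onto $B[z]/\mathfrak a$.
\end{proof}

If $\xi$ lifts the data of a cycle $H_0$ modulo $I_{H_0}^2$, then $H_\xi=H_0\sqcup H_0'$ for some cycle $H_0'$, by Nakayama's lemma.

\section{Cone theorem on sections}\label{sec:cone}

In this section and the next, $Y$ is $i$-adapted. The map $F^i(-,Y\times\A^1)\to F^{i+1}(-,Y)$, $(H,\tau)\mapsto\langle H,\tau\rangle$, is trivial on $F^i(-,Y\times\Gm)$. Put
\[
\N^i(Y)=\cofib\bigl(\M^i(Y\times\Gm)\to\M^i(Y\times\A^1)\bigr),\qquad
\Cof^i(Y)=\cofib\bigl(\N^i(Y)\to\M^{i+1}(Y)\bigr).
\]

\begin{definition}
Let $P(X)\subset F^{i+1}(X\times\A^1_x,Y)$ consist of the cycles whose support is finite over $X$. Let $G(X)\subset P(X)$ consist of those whose support misses $x=0$. A cycle $Z\in F^{i+1}(X,Y)$ is a \emph{boundary} if $Z=W|_{x=0}$ for some $W\in P(X)$.
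\end{definition}

Let $\calB$ be the bar construction whose $p$-simplices are the tuples $(W,R_1,\dots,R_p)\in P\times G^p$ with disjoint supports. The last face omits $R_p$, and the others unite two neighbours. Restriction to $x=0$ gives maps $P\to F^{i+1}$ and $\calB\to F^{i+1}$. Denote their fibres over $Z\in F^{i+1}(X,Y)$ by $\calW_Z$ and $\calB_Z$. They are presheaves on $X$-schemes.

\begin{theorem}\label{th:cone}
Let $A$ be a noetherian $S$-algebra. Suppose that every cycle in $F^{i+1}(A[t_1,\dots,t_m],Y)$ is a boundary, for all $m$. Then $\Cof^i(Y)(A)\simeq0$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lm:add}(b) applies to $P$, $G$ and $\calB_p$. The linearisation of $\calB_p$ is $\Z P\oplus(\Z G)^p$. So by Lemma \ref{lm:graph} below, $\N^i(Y)$ is the spectrum of the $\Gamma$-space $\LA\calB$, formed for the schemes $Y\otimes K$. By Lemma \ref{lm:symm} the hypothesis holds for every $Y\otimes K$. By Corollary \ref{cor:acyclic} and Lemma \ref{lm:fibres}, the map $\LA\calB(A)\to\LA F^{i+1}(A)$ is a homology isomorphism for every $K$. It therefore induces a homology isomorphism of connective spectra, which is an equivalence.
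\end{proof}

\subsection{Boundaries}

\begin{lemma}\label{lm:graph}
The map $\gamma(H,\tau)=\langle H_{X\times\A^1},\tau+x\rangle$ commutes with the maps to $F^{i+1}$. After applying $\LA$ it induces quasi-isomorphisms $\Z F^i(-,Y\times\A^1)\to\Z P$ and $\Z F^i(-,Y\times\Gm)\to\Z G$.
\end{lemma}

\begin{proof}
For $W\in P(X)$ define $\beta W$ by regarding $x$ as the first variable and putting $\tau=-x$. We show that both composites are $\A^1$-homotopic to the left stabilisation. All homotopies respect disjoint unions and the two subpresheaves.

The cycle $\beta\gamma(H,\tau)$ has the extra equation $\tau+x$ and the function $-x$. Deform the function linearly to $\tau$, and then use the equation $t\tau+x$.

Write the data of $W$ as $(\psi,\varphi,g)(x)$, where $\psi$ is the equation number $i+1$. Then $\gamma\beta W$ has an extra variable $x'$, the extra equation $x-x'$, and the data $(\psi,\varphi,g)(x')$. A translation, which is homotopic to the identity, turns these into $-y$ and $(\psi,\varphi,g)(x+y)$. Replace $x+y$ by $x+ty$. Finally move the pair $(-y,\psi)$ to $(\psi,y)$ by an element of $E_2(\Z)$.
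\end{proof}

In particular $\langle H,\tau\rangle$ is a boundary whenever $\tau$ is a regular function. Call two cycles \emph{similar} if at some level they have the same ideal $I$, their equations differ by a matrix in $E(B[z])$, and their maps to $Y$ agree modulo $I$.

\begin{lemma}\label{lm:symm}
\emph{(a)} The isomorphism class of $\calB_Z$ is unchanged if $Z$ is moved by an $X$-automorphism of $\A^n_X$, if its equations are changed by an invertible matrix over $B[z]$, or if $Z$ is replaced by a similar cycle.

\emph{(b)} A disjoint union of boundaries is a boundary.

\emph{(c)} A boundary is similar to $\langle H,\psi\rangle$ for some $H$ and some regular function $\psi$.
\end{lemma}

\begin{proof}
(a) Each operation extends to an automorphism of the presheaf $F^{i+1}$ on $X$-schemes that respects finiteness and disjointness of supports. This is clear except for a change of $g$. Since the tangent bundle is trivial, that change has the form $g\mapsto g+v\varphi$ for a matrix $v$ over $B[z]$, and this formula applies to all cycles.

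(b) Let $W_1,W_2$ bound disjoint cycles $Z_1,Z_2$. Place $W_1$ at $w=0$ and $W_2$ at $w=1$, for a new variable $w$. Their union bounds a cycle which the automorphism $w\mapsto w-\theta(z)$ carries to $Z_1\sqcup Z_2$. Here $\theta\equiv0\bmod I_{Z_1}^2$ and $\theta\equiv1\bmod I_{Z_2}^2$.

(c) Let $Z=W|_{x=0}$. Let $H\in F^i_{n+1}(X,Y)$ be $W$ with $x$ regarded as the last variable. Then $\langle H,\pm x\rangle$ has the same ideal as the stabilisation of $Z$. The equations differ by a unipotent matrix and a signed permutation. Choose the sign so that the determinant is $1$.
\end{proof}

\subsection{Presentations}

Let $H\in F^i_n(X,Y)$. Functions $\psi,e,a$ on $H^{(2)}$ with $e(1-e)=a\psi$ define a morphism
\[
f=[\psi:1-e]=[e:a]\colon H^{(2)}\to\PP^1 .
\]
We call $(H,\psi,e,a)$ a \emph{presentation} of $\langle H,f\rangle$. Every $f$ arises in this way, since the quadric $e(1-e)=a\psi$ is Jouanolou's model of $\PP^1$.

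The function $e$ is idempotent modulo $\psi$, and $\langle H,f\rangle$ is the open and closed part of $\langle H,\psi\rangle$ on which it vanishes. Fix $\psi$ and such a part. The possible pairs $(e,a)$ form a torsor under $\calO(H^{(2)})$, which acts by
\begin{equation}\label{eq:action}
c\cdot(e,a)=\bigl(e+c\psi,\ a+c(1-2e)-c^2\psi\bigr),\qquad 1/f\mapsto1/f-c .
\end{equation}
Indeed, $(1-2e)^2=1-4a\psi$. Hence the action is free, and two values of $a$ for the same $e$, with difference $b$, are related by $c=b(1-2e)$.

\begin{lemma}\label{lm:pres}
Let $Z\in F^{i+1}_n(X,Y)$ with $n\gg0$. Let $X_0\subset X$ be closed, possibly empty, and let $(H_0,\psi_0,e_0,a_0)$ be a presentation of $Z|_{X_0}$. For $q\gg0$ there is a presentation $(H_\xi,\psi,e,a)$ of $Z$, with $\xi$ of type $q$, whose data restrict to the given data on $H_0^{(2)}$. The successive choices of $\xi$, of $\psi$ and of $(e,a)$ are convex.
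\end{lemma}

\begin{proof}
Let $\mathfrak b\subset B[z]$ be the ideal of $H_0^{(2)}$. The map $\xi$ and the function $\psi$ are prescribed modulo $I_Z^2$ and modulo $\mathfrak b$. The prescriptions agree modulo $I_Z^2+\mathfrak b$, which is the ideal of $(Z|_{X_0})^{(2)}$. So $\xi$ exists by Lemma \ref{lm:type}, and $\psi$ exists for every $\xi$. The conditions are affine linear. By \eqref{eq:action}, the pairs $(e,a)$ form a torsor under the kernel of the surjection $\calO(H_\xi^{(2)})\to\calO(H_0^{(2)})$.
\end{proof}

Since $Z$ is a part of $\langle H_\xi,\psi\rangle$, which is homotopic to $\langle H_\xi,1\rangle=\varnothing$, we see that
\begin{equation}\label{eq:grouplike}
\LA F^{i+1}(X,Y)\ \text{is group-like for every }X.
\end{equation}

\subsection{Transport along pencils}

A \emph{pencil} is a family $Z_s=\langle H_0,f_0+s\theta_0\rangle$, $s\in\A^1$, where $f_0\colon H_0^{(2)}\to\PP^1$ and $\theta_0\in\calO(H_0^{(2)})$.

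\begin{proposition}\label{prop:transport}
For a pencil over $X$, the spaces $\LA\calB_{Z_0}(X)$ and $\LA\calB_{Z_1}(X)$ have isomorphic homology with coefficients in any field. In particular, $Z_0$ is a boundary if and only if $Z_1$ is.
\end{proposition}

\begin{proof}
Let $\calW=\calW_{Z_s}$, a presheaf on schemes over $X\times\A^1_s$. By the symmetry $s\mapsto1-s$ it suffices to show that restriction to $s=0$ is an isomorphism on the homology of $\LA\calB_{Z_s}$.

\emph{Step 1: reduction.} Let $\mathbb F$ be the coefficient field. By Lemma \ref{lm:add}(a) the ring $H_*(\LA G)$ is graded commutative, and there is a spectral sequence
\[
\mathrm{Tor}^{H_*(\LA G)}\bigl(H_*(\LA\calW),\mathbb F\bigr)\Rightarrow H_*(\LA\calB_{Z_s}).
\]
The monoid $\pi_0\LA G$ acts as the identity on $\mathbb F$. So it suffices to prove that
\[
r\colon H_*\bigl(\LA\calW(X\times\A^1_s)\bigr)\to H_*\bigl(\LA\calW(X\times0)\bigr)
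\]
becomes bijective when $\pi_0\LA G(X)$ is inverted.

\emph{Step 2: auxiliary data.} Fix a presentation of $Z_s$ with morphism $f_0+s\theta_0$. Let $W\in\calW(X')$ have level $n$. A \emph{datum of type $(n,q)$} for $W$ consists of:
\begin{itemize}
\item a presentation $(H,\psi,e,a)$ of $W$ over $X'\times\A^1_x$, with $H=H_\xi$ and morphism $f$, which extends the fixed one at $x=0$ as in Lemma \ref{lm:pres};
\item a function $\theta$ on $H^{(2)}$ that restricts to $\theta_0$ on $H_0^{(2)}$ and to $0$ on $H_0'^{(2)}$, where $H|_{x=0}=H_0\sqcup H_0'$;
\item a monic $\mu\in\calO(X')[x]$ of degree $q\geq1$ with $\mu(0)=1$ and $\mu\equiv1\bmod I_W$.
\end{itemize}
Since $I_W$ contains a monic polynomial in $x$, such data exist for all large $q$. Let $\calD_{n,q}$ be the presheaf of cycles with a datum. All choices are convex, so $\calD_{n,q}$ maps by an $\A^1$-equivalence onto its image in $\calW$. Any finite set of simplices of $\LA\calW$ comes from one such image.

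\emph{Step 3: the transport.} Let $\delta$ be a datum. For $k\geq1$ define $f_k$ by
\[
1/f_k=(\mu/f+1-\mu)/\mu^k .
\]
This is a morphism $H^{(2)}\to\PP^1$, because $f$ has no zeros where $\mu=0$. It equals $f$ at $x=0$. Near $|W|$ it is congruent to $f$ modulo $I_W^2$. For a new parameter $s'$ put
\[
\Theta(\delta,s')=\langle H,\ f_k+(s'-s)\theta\rangle .
\]
Its restriction to $x=0$ is $Z_{s'}$.

For $k\gg0$ its support is finite over $X'\times\A^1_{s'}$. To see this, take a valuation at a point of the support, bounded by $1$ on $\calO(X')[s']$, and suppose $|x|>1$. Then $|\mu|=|1-\mu|=|x|^q$. The functions $\theta$ and $(1-\mu)/f$ are regular on $|H|$, hence integral over $\calO(X')[x]$, hence bounded by a fixed power of $|x|$. So $|\theta/f_k|<1$ for $k\gg0$, independently of the valuation. This contradicts $1+(s'-s)\theta/f_k=0$.

Thus $\calD_{n,q}$ is an increasing union of subpresheaves, on each of which $\Theta$ takes values in $\calW$ for all large $k$. At $s'=s$ we have
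\[
\Theta(\delta,s)=W\sqcup c(\delta),
\]
where $c(\delta)\in G(X')$ is cut out on $H$ by $\mu^k/(1+\mu(1/f-1))$. Scaling the term $\mu(1/f-1)$ to zero deforms $c(\delta)$ inside $G$ to $\langle H_\xi,\mu^k\rangle$. This cycle lies in $G$ for every $\xi$ of type $q$ and every monic $\mu$ of degree $q$ with $\mu(0)=1$. These conditions are convex. So $c$ is $\A^1$-homotopic to a constant $c_0\in G(X)$.

\emph{Step 4: conclusion.} Let $\alpha$ be a class in the target of $r$. Lift it to a class $\tilde\alpha$ of data, and choose $k$ large. Then $\Theta(\tilde\alpha,s')$ is a class in the source of $r$, and its image is $c_0\alpha$.

Now let $r\beta=0$. Choose $n,q,k$ so large that $\beta$ lifts to a class $\tilde\beta$ of data with $r\tilde\beta=0$, within a subpresheaf on which $\Theta$ is defined. Consider the homotopy $\delta(s)\mapsto\Theta(\delta(ts),s)$. At $t=1$ it sends $\tilde\beta$ to $c_0\beta$. At $t=0$ it factors through $r$. Hence $c_0\beta=0$.
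\end{proof}

\begin{corollary}\label{cor:acyclic}
\emph{(a)} If $Z$ is a boundary, then $\LA\calB_Z(X)$ is acyclic.

\emph{(b)} The cycle $\langle H,f\rangle$ is a boundary if and only if $\langle H,-1/f\rangle$ is.
\end{corollary}

\begin{proof}
(a) By Lemma \ref{lm:symm} we may assume that $Z=\langle H,\psi\rangle$ with $\psi$ regular. The pencil $\psi+s(1-\psi)$ joins $Z$ to $\varnothing$, and $\calB_\varnothing$ has an extra degeneracy.

(b) In the chain $f$, $f+1$, $-(f+1)/f$, $-1/f$ the outer steps are pencils. The middle step is \eqref{eq:action} with $c=1$ and does not change the cycle.
\end{proof}

\section{Boundaries over polynomial rings}\label{sec:poly}

\begin{theorem}\label{th:poly}
Every cycle in $F^{i+1}(A[t_1,\dots,t_m],Y)$ is a boundary in the following cases:
\begin{itemize}
\item[(a)] $\dim A\leq i$;
\item[(b)] $A=A_0\langle y_1\rangle\cdots\langle y_l\rangle$ with $A_0$ excellent regular local of dimension $i+1$, and $Y=Y'\times\Gm^k$ with $Y'$ an $i$-adapted model of a smooth projective scheme.
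\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:generic} we may increase $m$ and assume that the cycle has level $n$ and that its ideal has height at least $n+i+1$. In case (b) we may also assume that its support is generically reduced. Put $D=A\langle t_1\rangle\cdots\langle t_m\rangle$. A prime of $D[z]$ has height at most $n+\dim A$. So in case (a) the cycle is empty over $D$. In case (b) it is simple over $D$, hence a boundary over $D$ by Proposition \ref{prop:regular}.

A cycle over $A[t_1,\dots,t_m]$ that is a boundary over $D$ is a boundary. Indeed, by induction on $m$ it is a boundary over $A\langle t_1\rangle[t_2,\dots,t_m]$, and Proposition \ref{prop:horrocks}(b) applies to the variable $t_1$.
\end{proof}

\subsection{General position}

\begin{lemma}\label{lm:generic}
Let $Z\in F^{i+1}_n(B,Y)$ with $n\gg0$. There are a polynomial ring $B'$ over $B$ and a cycle $Z'\in F^{i+1}_n(B',Y)$ with $\hgt I_{Z'}\geq n+i+1$, which is a boundary if and only if $Z$ is. If $B$ is reduced, we can arrange that $|Z'|$ is generically reduced.
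\end{lemma}

\begin{proof}
Take $\xi$ as in Lemma \ref{lm:pres}. Add to each component of $\xi$ a linear combination of generators of $I_Z^2$ whose coefficients are new variables. For $q\gg0$ the type is unchanged. We get a presentation $Z=\langle H,f\rangle$ over a polynomial ring. Away from $|Z|$ the new map $\xi$ is smooth, so there $|H|$ is smooth over $B$ and has codimension $n+i$. Thus $\hgt I_H\geq\min(\hgt I_Z,n+i)$.

Let $Z'=\langle H,f+s\rangle$ for one more variable $s$. By Proposition \ref{prop:transport} it is a boundary if and only if $Z$ is. Its support is isomorphic to $|H|-f^{-1}(\infty)$ and contains no generic point of $|H|\times\A^1_s$. Hence $\hgt I_{Z'}\geq\hgt I_H+1$. Repeating the construction gives the required height. If we repeat it once more, no generic point of $|H|$ lies on the previous cycle, which gives the last claim.
\end{proof}

\subsection{Horrocks theorem}

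\begin{lemma}\label{lm:family}
Let $Z\in F^{i+1}(B,Y)$ become a boundary over a flat $B$-algebra $B'$. There is a pair $(H,f)$ over a polynomial ring $B[\lambda_1,\dots,\lambda_K]$ such that $\langle H,f\rangle$ is similar to $Z$, and such that $f$ omits the value $\infty$ at some point $\lambda\in B'^K$.
\end{lemma}

\begin{proof}
Let $W$ bound $Z_{B'}$ at level $n\gg0$. Consider the maps $\zeta$ of type $q$ in the variables $(z,x)$ whose restriction to $x=0$ lifts $g$ and all $i+1+n$ equations of $Z$. For $q\gg0$ they form a torsor under a finitely generated $B$-module, compatibly with flat base change. So there is one such $\zeta$ over a polynomial ring that specialises to all those over $B'$. Put $H=H_\zeta$ and $\psi=\pm x$. As in Lemma \ref{lm:symm}(c), a part of $\langle H,\psi\rangle$ is similar to $Z$. Choose $(e,a)$ for this part. Act on it by \eqref{eq:action}, taking for $c$ a linear combination of module generators of $\calO(H^{(2)})$ with further variables as coefficients.

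By Lemma \ref{lm:type}, some specialisation of $\zeta$ over $B'$ lifts the data of $W$. There $H=W\sqcup W'$. We can then specialise $c$ so that $(e,a)=(0,0)$ on $W$ and $(e,a)=(1-\psi,1-\psi)$ on $W'$. This gives $f=\psi$ on $W$ and $f=1$ on $W'$.
\end{proof}

\begin{proposition}\label{prop:horrocks}
Put $\Lambda=B((1/t))$.
\begin{itemize}
\item[(a)] A cycle over $B\langle t\rangle$ that is a boundary over $\Lambda$ is a boundary.
\item[(b)] A cycle over $B[t]$ that is a boundary over $B\langle t\rangle$ is a boundary.
\end{itemize}
\end{proposition}

\begin{proof}
In Lemma \ref{lm:family}, $f$ omits $\infty$ at $\lambda$ exactly when the ideal of the image of $f^{-1}(\infty)$ specialises to the unit ideal. For $B'=\Lambda$ this condition is open in the $1/t$-adic topology.

(a) The ring $B\langle t\rangle$ is dense in $\Lambda$, and $\Lambda$ is faithfully flat over it. So $f$ omits $\infty$ at a point of $B\langle t\rangle^K$. There $\langle H,-1/f\rangle=\varnothing$, and Corollary \ref{cor:acyclic}(b) applies.

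(b) Let $Z$ be a boundary over $B[t,1/h]$, with $h$ monic of positive degree. Put $p=1+h$.

\emph{Step 1.} Apply Lemma \ref{lm:family} with $B'=B[t,1/h]$. Choose a point of $B[t]^K$ congruent modulo $p$ to the point given by the lemma, and replace $Z$ by the corresponding $\langle H,-1/f\rangle$. By Corollary \ref{cor:acyclic}(b) this affects neither the hypothesis nor the conclusion. Now $Z$ is empty over $p=0$. So $I_Z$ contains a polynomial $m(t)\equiv1\bmod p$.

\emph{Step 2.} Apply Lemma \ref{lm:family} with $B'=\Lambda$. Since $B[t,1/p]$ is dense in $\Lambda$, we get a pair $(H,f)$ over $B[t,1/p]$ such that $\langle H,f\rangle$ is similar to $Z$ and $f$ omits $\infty$ over $\Lambda$. Replace $1/f$ by $1/f+p^{-M}$. For $M\gg0$ both properties persist.

We claim that the support of $Z'=\langle H,-1/f\rangle$ is then finite over $B$. Take a valuation at one of its points, bounded by $1$ on $B$. As $Z'$ is empty over $\Lambda$, its ideal contains a monic polynomial in $t$, so $|t|\leq1$. Suppose $|p|<1$. Then $|m|=1$. For the original $f$, the function $m/f$ is regular on $|H|$, so it is integral over $B[t,1/p]$. Hence $|1/f|\leq|p|^{-M_0}$ for a fixed $M_0$. For $M>M_0$ the function $1/f+p^{-M}$ cannot vanish at our point. Thus $|p|=1$, which proves the claim.

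\emph{Step 3.} For $N\gg0$ the equation
\[
y-t+m(y)^2/p(y)^N
\]
has a numerator that is monic in $y$ and prime to $p(y)$. So it defines a cycle $\Phi\in F^0_1(\Spec B[t],\Spec B[y,1/p(y)])$. The composite $Z\circ\Phi$ has ideal $(I_Z,y-t)$, and modulo its square the new equation is $y-t$. After a translation of $y$ and a reordering, $Z\circ\Phi$ is similar to $Z$. By Lemma \ref{lm:symm} and Corollary \ref{cor:acyclic}(b), applied to $(H,f)\circ\Phi$, it remains to show that $Z''=Z'\circ\Phi$ is a boundary. Its support is isomorphic to $|Z'|$, hence finite over $B$. So the pullback of $Z''$ along $t\mapsto t+x$ lies in $P(B[t])$ and bounds $Z''$.
\end{proof}

\subsection{Regular rings}

Let $D$ be an excellent regular $S$-algebra of dimension $i+1$. Call a cycle in $F^{i+1}(D,-)$ \emph{simple} if its support is reduced and lies over primes of height $i+1$. Fix an $i$-adapted model $Y'$ of a smooth projective scheme $\overline Y$. Say that $D$ is \emph{good} if every simple cycle in $F^{i+1}(D,Y'\times\Gm^k)$ is a boundary, for all $k$.

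\begin{proposition}\label{prop:regular}
If $D$ is local, it is good. If $D$ is good, so is $D\langle t\rangle$.
\end{proposition}

\begin{proof}
If $D$ is local, then $|H_\xi|$ in Lemma \ref{lm:pres} is semilocal. So we can choose $\psi$ to be invertible at its closed points outside $|Z|$, and then $Z=\langle H_\xi,\psi\rangle$.

Let $D$ be good. Put $u=1/t$, $R=D[[u]]$ and $\Lambda=R[1/u]$. By excellence, a simple cycle over $D\langle t\rangle$ stays simple over $\Lambda$. By Proposition \ref{prop:horrocks}(a) and Lemma \ref{lm:symm}(b), it suffices to treat a simple cycle $Z$ over $\Lambda$ whose support is the spectrum of a field $L$.

The image of $R$ in $L$ is a complete local domain of dimension one. Its normalisation $\calO$ in $L$ is a discrete valuation ring finite over $R$. Let $\varpi$ be a uniformiser and $\kappa$ the residue field, and write $u=\epsilon\varpi^\nu$ with $\epsilon\in\calO^\times$. The map $\Spec L\to\overline Y$ extends to $\calO$, and the extension lifts to some $g^+\colon\Spec\calO\to Y'$. We shall cut $\Spec\calO$ out by one function on a cycle on which $\varpi$ lifts to a divisor of $u$.

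\emph{Step 1: a reference framing.} Write $\calO=R[w,z]/I$ with $w\mapsto\varpi$. Then $\kappa=D[z]/I_0$. Let $\mathfrak m=I+(u,w)$, and put $h=u-\tilde\epsilon w^\nu\in I$ for a polynomial lift $\tilde\epsilon$ of $\epsilon$. By regularity, $I/I^2$ and $I_0/I_0^2$ are free of ranks $n+i+2$ and $n+i+1$. Since $u$ and $w$ are independent modulo $\mathfrak m^2$, we have $h\notin\mathfrak m^2$. So $h$ spans the kernel of $I/\mathfrak mI\to I_0/I_0^2$, and its class does not depend on $\tilde\epsilon$.

Choose a basis $\varphi^0$ of $I_0/I_0^2$. Any lifts of it to $I$, together with $h$, form a basis $\varphi^+$ of $I/I^2$. Modulo $\varpi$, the determinant of such a basis depends only on that of $\varphi^0$.

Two closed embeddings of an affine scheme in affine spaces differ by an automorphism after stabilisation. So we may assume that $Z$ has ideal $I[1/u]$. Let $v_0\in L^\times$ be the determinant of its equations with respect to $\varphi^+$. Let $v_1,\dots,v_k\in L^\times$ be its coordinates in $\Gm^k$. Write $v_l=\epsilon_l\varpi^{n_l}$ with $\epsilon_l\in\calO^\times$.

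\emph{Step 2: the special fibre.} The ideal $I_0$, the basis $\varphi^0$ and a first order lift of $(g^+,\epsilon,\epsilon_0,\dots,\epsilon_k)\bmod\varpi$ define a simple cycle in $F^{i+1}(D,Y'\times\Gm^{k+2})$. It is a boundary. After stabilising everything, it is similar to $\langle H_0,\psi_0\rangle$ with $\psi_0$ regular. Thus the residues of $\epsilon,\epsilon_0,\dots,\epsilon_k$ extend to units on $|H_0|$. From now on we regard $H_0$ as a cycle with values in $Y'$.

\emph{Step 3: lifting.} By Lemma \ref{lm:type} there is a map $\xi$ of some type in $z$, over $R[w]$, that lifts $g^+$ modulo $I$ and the data of $H_0$ modulo $(u,w,I_{H_0}^2)$. The two conditions are compatible, because the sum of the two ideals is $\mathfrak m$. The fibre of $H_\xi$ at $u=w=0$ is $H_0\sqcup H_0'$. In the same way choose polynomials $\tilde\epsilon$ and $\tilde\epsilon_l$ that lift $\epsilon$ and $\epsilon_l$ and are invertible on this fibre. Choose $\psi\in I$ that restricts to $\psi_0$ on $H_0^{(2)}$ and to $1$ on $|H_0'|$.

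On the fibre $u=0$ of $|H_\xi|\cap\{h=0\}$ we have $\tilde\epsilon w^\nu=0$. So the locus $w=0$ is open and closed in this fibre, and it is finite over $D$. By \cite[5.5.1]{EGA} it extends to an open and closed subscheme finite over $R$. With the equations given by $\xi$ and $h$, this subscheme is a cycle $H\in F^i_{n+1}(R,Y')$.

All closed points of $|H|$ lie on $u=w=0$. So the $\tilde\epsilon_l$ are units on $|H|$, and $\mathfrak m$ is the only closed point at which $\psi$ vanishes. By Step 1, $\langle H,\psi\rangle$ has ideal $I$, and the determinant $\delta$ of its equations with respect to $\varphi^+$ is $\pm1$ modulo $\varpi$. Hence $\delta$ also lifts to a unit on $|H|$.

\emph{Step 4: the generic fibre.} On $|H|_\Lambda$ the function $w$ is invertible, since it divides $u$. So $v_0/\delta,v_1,\dots,v_k$ lift to units on $H_\Lambda^{(2)}$. Multiply $\psi$ by the first, and use the others as a map to $\Gm^k$. The two maps $\Spec L\to Y'$ given by $H$ and by $Z$ agree in $\overline Y$. Sections of torsors under vector bundles extend from closed subschemes of affine schemes, so we can modify $H_\Lambda^{(2)}\to Y'$ to make them agree. The resulting cycle is cut out by a regular function, so it is a boundary. It is similar to $Z$, because matrices of determinant $1$ over $L$ are elementary.
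\end{proof}

\section{Injectivity and cancellation over a base}\label{sec:inj}

\subsection{Injectivity}

A \emph{framed theory} is an $\A^1$-invariant presheaf of abelian groups $\Psi$ that commutes with filtered colimits of rings and has pullbacks $a^*$ along all $a\in F^0_n(X',X)$. The pullbacks must respect composition, be additive for disjoint unions, and be unchanged by stabilisation. By Lemma \ref{lm:add}, the homology groups of $\M^j(Y)(-\times\Gm^l)$ and $\Cof^i(Y)(-\times\Gm^l)$ are framed theories.

Suppose that $|a|\to X'$ is an isomorphism. After a translation its ideal is $(z)$ and its equations are $Jz$ with $J$ invertible, and $g(tz)$ deforms $g$ to a morphism $g_0\colon X'\to X$. Hence $a^*=\langle J\rangle g_0^*$. The operator $\langle J\rangle$ is invertible, because $\mathrm{diag}(J,J^{-1})$ is elementary. Similarly $\langle v\rangle\langle v'\rangle=\langle vv'\rangle$ for units $v,v'$.

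\begin{theorem}\label{th:inj}
Let $\Psi$ be a framed theory.
\begin{itemize}
\item[(a)] The map $\Psi(A[y^{\pm1}])\to\Psi(A\langle y\rangle)$ is injective for every $A$.
\item[(b)] Let $X\in\Sm_S$ and $x\in X$. Let $\eta$ be the generic point of the component through $x$ of the fibre of $X\to S$. Then $\Psi(\calO_{X,x})\to\Psi(\calO_{X,\eta})$ is injective.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lm:line}
Let $\infty\subset\Sigma'\subset\Sigma$ be relative effective Cartier divisors in $\PP^1_A$. Let $v\colon X\to\PP^1_A-\Sigma'$ have graph $\Delta$, given by $\delta=y_1-vy_0$. Suppose that $\calO(1)$ is trivial on $\Sigma_X+\Delta$, and that $\delta|_{\Sigma'_X}$ extends to a trivialisation $\delta'$ on $\Sigma_X$. Then $v^*$ kills the kernel of $\Psi(\PP^1_A-\Sigma')\to\Psi(\PP^1_A-\Sigma)$.
\end{lemma}

\begin{proof}
For $n\gg0$ choose a section $s$ of $\calO(n)$ that is invertible on $\Sigma_X+\Delta$, and a section $s'$ of $\calO(n+1)$ equal to $\delta's$ on $\Sigma_X$. The equation $((1-t)\delta s+ts')/y_0^{n+1}$ defines a cycle $X\times\A^1\to\PP^1_A-\Sigma'$. At $t=1$ it misses $\Sigma$. At $t=0$ it is the disjoint union of a cycle with support $\Delta$ and a cycle that misses $\Sigma$.
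\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inj}]
(a) Let $h$ be monic and put $\Sigma_0=\{yh(y)=0\}$. Apply Lemma \ref{lm:line} to $\Sigma'=0+\infty$, $\Sigma=\Sigma_0+\infty$ and the identity map $v$. Take $\delta'=-vy_0$ on $\Sigma_0$ and $\delta'=y_1$ on $\infty$.

(b) Put $A=\calO_{X,x}$. We may assume that $X$ is affine of positive relative dimension $r$, and that $\alpha\in\Psi(X)$ vanishes on $X_h$, where $h(\eta)\neq0$. We show that $\alpha|_A=0$.

Near the diagonal section $\Delta\subset X_A$ choose \'etale coordinates $x_1,\dots,x_r$ that vanish on $\Delta$. The function $h$ gives a non-zero power series in $k(x)[[x_1,\dots,x_r]]$. It stays non-zero after a suitable substitution $x_a=x_1^{N_a}$, $a\geq2$. These equations define a smooth affine $A$-curve $C\supset\Delta$ with trivial tangent bundle. The branch of its closed fibre through $\Delta$ meets $C_h$. Let $\overline C$ be a projective closure of $C$.

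We argue as in \cite[6.7]{BLR}. The maps $H^1(\overline C,\calO((n-1)\Delta))\to H^1(\overline C,\calO(n\Delta))$ are surjections of noetherian modules, so they are bijective for $n\gg0$. Hence for $n\gg0$ there is $\rho_n\colon\overline C\to\PP^1_A$ with polar divisor $n\Delta$. A subvariety of the closed fibre that dominates $\PP^1$ must meet $\Delta$, and then it meets $C_h$. Therefore $\rho_n(\overline C-C_h)$ is finite over $A$. Choose a monic polynomial $p$ of degree $l\geq1$ with no zeros on this set. The function
\[
\rho=\rho_{nl+1}/p(\rho_n)+1/p(\rho_n)^2
\]
is a morphism to $\PP^1_A$ with polar divisor $\Delta\sqcup\Delta'$, where $\Delta'\subset C_h$. As before, $y=1/\rho$ maps $\overline C-C_h$ to a set finite over $A$. Choose divisors $\infty\subset\Sigma'\subset\Sigma$ such that $\Sigma'$ misses $0$ and contains $y(\overline C-C)$, and $\Sigma$ contains $y(\overline C-C_h)$.

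Over $V=\PP^1_A-\Sigma'$ the map $y$ is proper with source in the affine curve $C$, so it is finite. Embed $C$ in $\A^N_A$ with trivial conormal bundle, and choose a retraction of its first infinitesimal neighbourhood. Then the graph of $y$ is the support of a cycle $a\in F^0_N(V,X)$. The class $a^*\alpha$ vanishes outside $\Sigma$. By Lemma \ref{lm:line} it vanishes on the zero section; the hypotheses hold because the divisors are semilocal. The fibre of $a$ at $0$ has support $\Delta\sqcup\Delta'$, and $\Delta'$ maps to $X_h$. Hence $\langle J\rangle(\alpha|_A)=0$ for some invertible $J$.
\end{proof}

\subsection{Cancellation}

Write $\mathcal H(X,Y)=H_*(\LA\Z F^j(X,Y))$. Let $\varepsilon=\id-[1]$ be the projector on $\Gm$, where $[1]$ is the constant map. By Lemma \ref{lm:add}(c), cycles in $F^0$ act on $\mathcal H$ by composition on both sides, and the actions depend only on homotopy classes.

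\begin{theorem}\label{th:cancel}
The map $c\mapsto c\boxtimes\varepsilon$ is an isomorphism $\mathcal H(X,Y)\to\varepsilon\mathcal H(X\times\Gm,Y\times\Gm)\varepsilon$.
\end{theorem}

\begin{proof}
Let $c$ be a cycle $X\times\Gm\to Y\times\Gm$, and let $y$ and $\tau$ be the coordinates on the two copies of $\Gm$. On $|c|$ both $\tau$ and $\tau^{-1}$ are integral over $B[y^{\pm1}]$. So for $n\gg0$ the locus $y^n=\tau$ is finite over $X$. Regard $y$ as a new first variable, and put
\[
\rho_n(c)=[c\cap\{y^n-1=0\}]-[c\cap\{y^n-\tau=0\}].
\]
This defines a chain map on the subcomplex of cycles for which finiteness holds from $n$ on. These subcomplexes exhaust the whole complex.

The cycles $y^n-1$ and $y^n-y$ on $\A^1$ are homotopic, and the part of the second at $y=0$ is $\langle-1\rangle$. Hence $\rho_n(c\boxtimes\varepsilon)=\langle-1\rangle c$ in homology. This proves injectivity.

Let $\sigma$ exchange the factors of $\Gm^2$, and put $\varepsilon_2=\varepsilon\boxtimes\varepsilon$. We claim that $\varepsilon_2\sigma=-\langle-1\rangle\varepsilon_2$ up to homotopy. Let $(a,b)$ be the coordinates on the source. By Theorem \ref{th:inj}(a) we may invert $(b-a)(b-a^{-1})$. Consider the cycles with equation $y^2-sy+ab$ and map $(y,ab/y)$. For $s=a+b$ we get $\langle a-b\rangle\id+\langle b-a\rangle\sigma$. For $s=1+ab$ we get multiples of $(1,ab)$ and $(ab,1)$, which $\varepsilon_2$ kills. Dividing by $\langle a-b\rangle$ gives the claim.

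Let now $c=\varepsilon c\varepsilon$ be a homology class. By the claim, $c\boxtimes\varepsilon=\sigma(c\boxtimes\varepsilon)\sigma$. Apply $\rho_n$ in the second factor, with $n\gg0$. This gives $\langle-1\rangle c=\rho_n(c)\boxtimes\varepsilon$, and surjectivity follows.
\end{proof}

\section{Nisnevich excision for high suspensions}\label{sec:exc}

Let $\Pi$ be the homotopy pushout of presheaves $\A^1\leftarrow\Gm\to\A^1$ given by the standard cover of $\PP^1$, pointed at $\infty$. The map $\Pi\to\PP^1$ is a motivic equivalence. The functor $\Omega_\Pi$ is a finite homotopy limit of values on affine schemes. On an $\A^1$-invariant presheaf it is given by
\[
\Omega_\Pi\mathcal F(X)=\fib\bigl(\mathcal F(X\times\A^1)\to\mathcal F(X\times\Gm)\bigr).
\]

\begin{theorem}\label{th:exc}
Let $Y$ be smooth and affine, of constant relative dimension and with trivial tangent bundle. On smooth affine $S$-schemes,
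\[
\varinjlim_k\Omega_\Pi^k\LA(Y_+\wedge T^{j+k})\simeq\Omega^\infty\E^j(Y),
\]
where $Y_+\wedge T^m=\Fr_0(-,Y\wedge T^m)$ is the Nisnevich sheaf.
\end{theorem}

\begin{proof}
The left sides form an $\Omega_\Pi$-spectrum of $\A^1$-invariant presheaves. It is obtained from the suspension spectrum by a levelwise $\A^1$-equivalence and a spectrification. So it suffices to prove Nisnevich descent. By \cite[Theorem 3.3.4]{AHW1} it is enough to check excision for the squares given by an \'etale map $A\to A'$ and an element $h\in A$ with $A/h\cong A'/h$. For a fixed square, Proposition \ref{prop:exc} gives excision for all terms with $k\gg0$.
\end{proof}

Embed $Y$ in $\A^N$ with ideal $(p_1,\dots,p_s)$ and trivial conormal bundle of rank $c$. Consider the hypersurface
\[
Q\colon\quad\sum_{i=1}^nf_ia_i+\sum_{k=1}^sb_kp_k(x)=e(1-e)
\]
in the coordinates $(f,a,b,e,x)$. A point of $Q(B)$ determines the ideal $I=(e,f,p(x))$. The classes of $x$ and $f$ modulo $I^2$ then define an element of $F^{c+n}_0(B,Y)$. The map $Q\to F^{c+n}_0(-,Y)$ is an $\A^1$-equivalence. Indeed, a lift is obtained by three convex choices: lift $(x,f)$, then lift the idempotent generator of $I/(f,p(x))$ to $e$, then choose $(a,b)$.

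Let $\calE(B)$ be the group of automorphisms of $Q_B$ of the form $\gamma(\beta)$, where $\beta\in B^K$ for some $K$ and $\gamma$ is an automorphism of $Q$ over $\A^K_S$ with $\gamma(0)=1$. It contains the \emph{shears with multiplier $f_i$}. These fix $f_i$, add arbitrary multiples of $f_i$ to the coordinates other than $a_i$, and adjust $a_i$ so as to preserve the equation. There are likewise shears with multiplier $a_i$. In particular $\calE(B)$ realises the action of $E_n(B)$ on $f$.

\begin{lemma}\label{lm:dilate}
Given $\gamma$ and $l$, for $N\gg0$ the automorphism $\gamma(\lambda/h^l+h^N\mu)\gamma(\lambda/h^l)^{-1}$ is defined over $\calO(S)[\lambda,\mu,h]$ and is the identity at $\mu=0$. Consequently:
\begin{itemize}
\item[(a)] if $v\in Q(B[t])$ lies in the $\calE$-orbit of $v(0)$ locally on $\Spec B$, it does so globally;
\item[(b)] if $B\to B'$ is \'etale and $B/h\cong B'/h$, then $\calE(B'_h)=\calE(B')\calE(B_h)$.
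\end{itemize}
\end{lemma}

\begin{proof}
The automorphism $\gamma(\lambda+\mu)\gamma(\lambda)^{-1}$ and its inverse are congruent to the identity modulo $\mu$. This gives the first claim.

(a) Suppose $v(t)=\gamma(\beta(t))v(0)$ over $B_h$. By the first claim, for $M\gg0$ there is $\delta\in\calE(B[t,s])$, trivial at $s=0$, with $v(t+h^Ms)=\delta v(t)$ over $B_h$. After rescaling $s$ by a power of $h$ the equality holds over $B$. The elements $b$ with $v(t+bs)\in\calE(B[t,s])v(t)$ form an ideal. It lies in no maximal ideal, so it contains $1$.

(b) Write $\beta\in(B'_h)^K$ as $\lambda/h^l+h^N\mu$ with $\lambda\in B^K$, $\mu\in B'^K$ and $N\gg l$.
\end{proof}

\begin{lemma}\label{lm:trans}
Let $B=A[t_1,\dots,t_m,y_1^{\pm1},\dots,y_l^{\pm1}]$ and $n\geq\dim A+3$. Then $\calE(B)$ acts transitively on $Q(B)$.
\end{lemma}

\begin{proof}
Suppose first that $n-1$ of the $f_i$ generate the unit ideal. Then $E_n$ moves $f$ to $(1,0,\dots,0)$, and a shear with multiplier $f_1$ makes all other coordinates zero. We reduce to this case.

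Fix $i\neq i'$. A shear with multiplier $a_i$ in the directions $e$, $b_k$, $f_{i'}$ and $a_{i''}$, $i''\neq i$, replaces $f_i$ by
\[
f_i+\nu_0(1-2e-a_i\nu_0)-\sum_k\nu_kp_k-\sum_{i''\neq i}\nu'_{i''}f_{i''}-\nu''a_{i'}-\nu'_{i'}\nu''a_i .
\]
Over any residue field this is a non-zero function of the parameters. If $a_i\neq0$, look at the last term. If $a_i=0$, the function is affine linear, and $1-2e=\pm1$ when all $f$ and $p$ vanish. So we can move $f_i$ out of any finite set of pairwise incomparable primes, changing no other entry of $f$ except $f_{i'}$. Taking $i'=1$ and $i=2,\dots,n$ in turn, we arrange that $\mathfrak a=(f_2,\dots,f_n)$ has height $>\dim A$.

We use induction on $l$, and then on $m$. If $l=m=0$, then $\mathfrak a=B$.

Let $l=0<m$. By (S1), after a change of variables we can make $f_1$ monic in $t_m$ by adding an element of $\mathfrak a$. Over a local ring of $A[t_1,\dots,t_{m-1}]$, only finitely many maximal ideals contain $f_1$. Moving $f_2$ out of them, with $i'=3$, makes $(f_1,f_2)$ the unit ideal. By Lemma \ref{lm:dilate}(a), our point is equivalent to its value at $t_m=0$.

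Let $l>0$. Apply (S1) to $\mathfrak a\cap A[t,y]$. Substitute $t_a+y_l^{N_a}$ for $t_a$ and $y_by_l^{M_b}$ for $y_b$, $b<l$, with rapidly decreasing exponents. We get an element of $\mathfrak a$ whose top coefficient in $y_l$ is a unit. Thus $B=B'[w^{\pm1}]$ with $w=y_l^{-1}$, and $\mathfrak a$ contains some $\chi\in1+wB'[w]$. Add $w^{-M}\chi$ to $f_1$, for $M\gg0$, and apply $\mathrm{diag}(w^M,w^{-M},1,\dots,1)\in E_n$. Now $f_1\in1+wB'[w]$. A shear with multiplier $f_1$ moves all coordinates except $a_1$ into $B'[w]$. The equation gives $a_1f_1\in B'[w]$, hence $a_1\in B'[w]$. This lowers $l$.
\end{proof}

\begin{proposition}\label{prop:exc}
Let $A\to A'$ be \'etale with $A/h\cong A'/h$, and let $n\geq\dim A+3$. For all $l$ and $m$, the presheaf $\LA(Y_+\wedge T^{c+n})(-\times\Gm^l\times\A^m)$ takes this square to a homotopy pullback.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:models} we may use $Q$ in place of $Y_+\wedge T^{c+n}$. Let $Q_1,Q_2,Q_{12}$ be the values of the presheaf on $A'$, $A_h$, $A'_h$. Let $\calE_1,\calE_2,\calE_{12}$ be the corresponding simplicial groups. An equivariant map onto a simplicial set with degreewise transitive action is a fibre bundle, so its pullbacks are homotopy pullbacks.

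By Lemma \ref{lm:trans} this applies to $\calE_{12}\times Q_2\to Q_{12}$. Hence the projection
\[
\{(q_1,g,q_2):q_1=gq_2\}\longrightarrow\calE_{12}
\]
has homotopy fibre $Q_1\times^h_{Q_{12}}Q_2$. This projection is equivariant for $\calE_1\times\calE_2$, which acts transitively on $\calE_{12}$ by Lemma \ref{lm:dilate}(b). So its homotopy fibre is the strict fibre $Q_1\times_{Q_{12}}Q_2$. This is the value on $A$, since $Q$ is a scheme.
\end{proof}

\section{Counterexample below the dimension of the base}\label{sec:counter}

\begin{proposition}
Let $V$ be a discrete valuation ring. There is a smooth affine $V$-curve $Y$ for which $\M^0(Y)(V)\to\E^0(Y)(V)$ is not an equivalence.
\end{proposition}

\begin{proof}
Let $\pi$ be a uniformiser and put $Y_k=\Spec V[t,(1+\pi^kt)^{-1}]$. The map $Y_2\to Y_1$, $t\mapsto\pi t$, is an isomorphism on generic fibres, and both closed fibres are $\A^1$. By the localisation theorem \cite{MV} it is an equivalence in $\SH(V)$.

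The support of a cycle in $F^0$ is finite and flat. So the norm of $1+\pi^kt$ defines a homomorphism $\pi_0\M^0(Y_k)(V)\to V^\times$, whose image is $1+\pi^kV$. These homomorphisms are compatible with $Y_2\to Y_1$. Hence $\pi_0\M^0(Y_2)(V)\to\pi_0\M^0(Y_1)(V)$ is not surjective, and the comparison fails for $Y_1$ or for $Y_2$.
\end{proof}

\section{Computation of the $\infty$-loop spaces}\label{sec:main}

\subsection{Formulas on local schemes}

Regard the first variable of a correspondence as a coordinate on $\PP^1$. This gives maps
\[
\iota\colon\Fr_{n+1}(-,Y\wedge T^j)\to\Omega_\Pi\Fr_n(-,Y\wedge T^{j+1}),\qquad\iota\colon\M^j(Y)\to\Omega_\Pi\M^{j+1}(Y),
\]
which are compatible with \eqref{eq:comp}.

\begin{lemma}\label{lm:colim}
Let $S$ be affine and let $Y$ be $i$-adapted.
\begin{itemize}
\item[(a)] For all $j$, the map $\varinjlim_k\Omega_\Pi^k\M^{j+k}(Y)\to\E^j(Y)$ is an equivalence on smooth affine schemes.
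\item[(b)] The cofibre of $\iota\colon\M^i(Y)\to\Omega_\Pi\M^{i+1}(Y)$ is $\Omega_\Pi\Cof^i(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $j$ varies, both sides are $\Omega_\Pi$-spectra of $\A^1$-invariant presheaves, and $\Omega_\Pi\simeq\Omega_{S^1}\Omega_{\Gm}$ on such presheaves. So it suffices to compare the underlying spaces for all $j$. By \eqref{eq:grouplike}, the left one is
\[
\varinjlim_{k\leq m}\Omega_\Pi^k\LA\Fr_{m-k}(-,Y\wedge T^{j+k}).
\]
The terms with $k=m$ are cofinal, and their colimit is computed in Theorem \ref{th:exc}.

(b) The left stabilisation is an equivalence of $\M^i(Y)$, by Lemma \ref{lm:add}. Its composite with $\iota$ sends $c$ to the cycle $\langle c_{X\times\A^1},x\rangle$. This composite factors as
\[
\M^i(Y)\to\Omega_\Pi\N^i(Y)\to\Omega_\Pi\M^{i+1}(Y),
\]
where the first map is given by $c\boxtimes\id_{\A^1}$ and $c\boxtimes\id_{\Gm}$. By $\A^1$-invariance in source and target, the middle term has homology $\varepsilon\mathcal H(X\times\Gm,Y\times\Gm)\varepsilon$, and the first map induces $c\mapsto c\boxtimes\varepsilon$. It is an equivalence by Theorem \ref{th:cancel}.
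\end{proof}

\begin{proof}[Proof of Theorems \ref{th:A} and \ref{th:B}]
Both sides of \eqref{eq:comp} commute with filtered colimits of rings. So we may assume that $U=\Spec\calO_{X,x}$, and replace $S$ by its localisation at the image of $x$. By Lemmas \ref{lm:models} and \ref{lm:adapted} we may replace $Y$ by a $j$-adapted model. In Theorem \ref{th:B} we take it of the form $Y'\times\Gm^k$.

Let $i\geq j$. By Theorem \ref{th:inj} there are injections
\[
H_*\Cof^i(Y)(U\times\Gm^l)\hookrightarrow H_*\Cof^i(Y)(\calO_{X,\eta}[y_1^{\pm1},\dots,y_l^{\pm1}])\hookrightarrow H_*\Cof^i(Y)(A),
\]
where $A=\calO_{X,\eta}\langle y_1\rangle\cdots\langle y_l\rangle$. We have $\dim A=\dim\calO_{X,\eta}\leq d$. In Theorem \ref{th:A} this gives $\dim A\leq i$. In Theorem \ref{th:B} it gives $\dim A\leq i+1$, and $\calO_{X,\eta}$ is excellent and regular. In both cases Theorems \ref{th:poly} and \ref{th:cone} show that $\Cof^i(Y)(A)\simeq0$.

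Hence the connective spectrum $\Cof^i(Y)(U\times\Gm^l)$ vanishes for all $i\geq j$ and all $l$. By Lemma \ref{lm:colim}(b), all maps in the sequence
\[
\M^j(Y)\to\Omega_\Pi\M^{j+1}(Y)\to\Omega_\Pi^2\M^{j+2}(Y)\to\cdots
\]
are equivalences on $U\times\Gm^l$. By Lemma \ref{lm:colim}(a), the colimit is $\E^j(Y)(U\times\Gm^l)$.

Equivalences of Zariski sheaves on noetherian schemes of finite dimension are detected on stalks. This gives the last formula of Theorem \ref{th:B}.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
By Popescu's theorem \cite[Tag 07GC]{St}, the ring $\calO(U)$ is a filtered colimit of local rings of smooth $V$-schemes. Here $V$ is a prime field or a discrete valuation ring of mixed characteristic, and the latter is excellent. So Theorem \ref{th:A} or Theorem \ref{th:B}, applied over $V$, gives
\[
\M^0(\Gm^k)(U\times\Gm^l)\simeq\E^0(\Gm^k)(U\times\Gm^l)
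\]
for all $k$ and $l$. Passing to direct summands gives (1). The left side is connective, which gives (2). Its $\pi_0$ is its zeroth homology, which gives (3) by the argument of Lemma \ref{lm:add}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loops}]
By Theorem \ref{th:A} we have $\Lz\Omega^\infty\M^j(Y)\simeq\Omega^\infty\E^j(Y)$ for $j\geq d$. For $j>d$ no group completion is needed, by \eqref{eq:grouplike}. This proves (1). Part (2) follows from Theorem \ref{th:A} with $j=d$, since $T^d\simeq S^d\wedge\Gm^{\wedge d}$.
\end{proof}

\appendix
\section{Maps with contractible fibres}\label{app}

A presheaf on $X$-schemes is \emph{convex} if it has a section over $X$ and is a torsor under a presheaf of $\calO$-modules. Linear interpolation contracts it, so it becomes sectionwise contractible after applying $\LA$.

\begin{lemma}\label{lm:fibres}
Let $\mathcal P\to\mathcal F$ be a map from a simplicial presheaf to a presheaf of sets, and let $X$ be a scheme. Suppose that for all $p$ and all $b\in\mathcal F(X\times\Delta^p)$ the space $\LA\mathcal P_b(X\times\Delta^p)$ is contractible, respectively acyclic. Then $\LA\mathcal P(X)\to\LA\mathcal F(X)$ is an equivalence, respectively a homology isomorphism.
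\end{lemma}

\begin{proof}
Let $\mathcal P^{(q)}(X')\subset\mathcal P(X'\times\Delta^q)$ consist of the sections whose image in $\mathcal F$ is pulled back from $X'$. Contracting $\Delta^q$ shows that $\mathcal P\to\mathcal P^{(q)}$ is an $\A^1$-homotopy equivalence. So the realisation of $(p,q)\mapsto\mathcal P^{(q)}(X\times\Delta^p)$ is $\LA\mathcal P(X)$. For fixed $p$, the realisation in $q$ is $\coprod_b\LA\mathcal P_b(X\times\Delta^p)$. Its map to $\mathcal F(X\times\Delta^p)$ is an equivalence, respectively a homology isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} A. Ananyevskiy, G. Garkusha, I. Panin, \emph{Cancellation theorem for framed motives of algebraic varieties}, Adv. Math. 383 (2021).

\bibitem{ADF} A. Asok, B. Doran, J. Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017).

\bibitem{AHW1} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory I: vector bundles}, Duke Math. J. 166 (2017).

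\bibitem{AHW2} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018).

\bibitem{Ay} J. Ayoub, \emph{Un contre-exemple \`a la conjecture de $\A^1$-connexit\'e de F. Morel}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{D} A. Druzhinin, \emph{Stable motivic trivial fibre decomposition and framed motives over integers}, arXiv preprint, December 2021.

\bibitem{Dgeom} A. Druzhinin, \emph{Geometric models for fibrant resolutions of motivic suspension spectra}, arXiv:1811.11086.

\bibitem{Dshi} A. Druzhinin, \emph{Strict $\A^1$-homotopy invariance theorem with integral coefficients over fields}, arXiv preprint, 2021.

\bibitem{DKO1} A. Druzhinin, H. Kolderup, P. A. {\O}stv{\ae}r, \emph{The trivial fiber topology and framed motives over the integers}, arXiv:2012.07365.

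\bibitem{DKO2} A. Druzhinin, H. Kolderup, P. A. {\O}stv{\ae}r, \emph{Cousin complexes in motivic homotopy theory}, arXiv:2402.10541.

\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021).

\bibitem{GNP} G. Garkusha, A. Neshitov, I. Panin, \emph{Framed motives of relative motivic spheres}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{GP} G. Garkusha, I. Panin, \emph{Framed motives of algebraic varieties (after V. Voevodsky)}, J. Amer. Math. Soc. 34 (2021).

\bibitem{GPhi} G. Garkusha, I. Panin, \emph{Homotopy invariant presheaves with framed transfers}, Camb. J. Math. 8 (2020).

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem{KZ} S. Kaliman, M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups 4 (1999).

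\bibitem{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem{Q} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976).

\bibitem{R} O. R\"ondigs, \emph{The zeroth stable homotopy groups of motivic spheres over the integers}, arXiv:2610.03069.

\bibitem{Seg} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).

\bibitem{St} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem{Su} A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

\bibitem{V} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Volume Suslin (2010).

\end{thebibliography}

\end{document}
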